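# The geometry of representations of algebras of finite type. Grassmannians of submodules and singularities of orbit closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an algebra of finite representation type, we show that every Grassmannian of submodules has torsion-free cohomology concentrated in even degrees, and that the local intersection cohomology of every orbit closure is pure and vanishes in odd degrees. In both cases we compute the Betti numbers from the Auslander–Reiten quiver. This extends results known for Dynkin quivers to all algebras of finite type, in every characteristic. The results on orbit closures hold over an arbitrary finite dimensional algebra, for each degeneration that changes $\dim\operatorname{Hom}(X,-)$ for only finitely many indecomposables $X$. Without this hypothesis, the Betti numbers of any smooth projective variety can occur.

## 1. Introduction, notation, and background

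Let $\Lambda$ be a basic finite dimensional algebra over an algebraically closed field $K$. In [5], Bongartz and Huisgen-Zimmermann located the varieties of uniserial $\Lambda$-modules inside two ambient spaces: the Grassmannians of submodules of projective modules, and the classical varieties $\operatorname{Mod}^d_\Lambda$ of $d$-dimensional modules. By comparing dimensions of homomorphism spaces, they showed that a uniserial module has no proper uniserial degeneration. Our subject is the geometry of the ambient spaces: the cohomology of Grassmannians of submodules, and the singularities of an orbit closure along the degenerations that do occur.

For general algebras one cannot expect restrictions. Every affine variety is a variety of uniserial modules [14], and every projective variety is a Grassmannian of submodules [21]. Dynkin quivers lie at the other extreme. Their orbit closures have pure local intersection cohomology, concentrated in even degrees, by Lusztig [18]. Their Grassmannians have cell decompositions, by Cerulli Irelli, Esposito, Franzen and Reineke [7].

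Lusztig's theorem has counterparts for nilpotent representations of cyclic quivers [18], and for module varieties that can be identified with Nakajima's graded quiver varieties [19, 13, 17]. The recent calculations for varieties of complexes in [12] also pass through Dynkin quivers. For an arbitrary algebra of finite type, Zwara determined the degeneration order [22] and proved that orbit closures are unibranch [23], and desingularizations were constructed in [23, 8]. We know of no published determination of the cohomology in this generality. The arguments for quivers use the vanishing of $\operatorname{Ext}^2$, whereas an algebra of finite type may have infinite global dimension.

We prove that finite type alone suffices. All Grassmannians of submodules have torsion-free, even cohomology (Theorem B). All orbit closures have pure, even local intersection cohomology (Theorem E). The Betti numbers are given by explicit recursions on the Auslander–Reiten quiver, so they depend neither on the characteristic nor on whether $\Lambda$ is standard (Theorem H and Corollary I).

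The results on orbit closures apply to tame and wild algebras as well, for degenerations of *finite defect* (Section 3). Proposition F shows that this condition cannot be dropped. We do not obtain cell decompositions, and we make no claim about degenerations of infinite defect over tame algebras.

The method is to filter a module by the powers of the radical of the *category* of modules. With this filtration, all obstructions to deforming a submodule lie in negative degrees. The subsequent geometry follows known patterns: the stratification of De Concini, Lusztig and Procesi [9], the diagonal argument of Ellingsrud and Strømme [11] as used in [19, 7], and Nakajima's recursive computation of Betti numbers [20].

We now fix notation; see [1] for Auslander–Reiten theory. Modules are finite dimensional left modules, and $[X,Y]=\dim\operatorname{Hom}_\Lambda(X,Y)$. We regard isomorphism classes as elements of the free abelian group on the set $\operatorname{ind}\Lambda$ of indecomposables. This group is ordered coefficientwise, and $L_X$ denotes the coefficient of $X$ in $L$.

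For $X\in\operatorname{ind}\Lambda$, let $\theta X\to X$ be the minimal right almost split map and $\tau X$ its kernel. Thus $\tau X=0$ for projective $X$. Put $\partial X=X-\theta X+\tau X$, and extend $\tau$ and $\partial$ linearly. All functors on modules that we parametrize are contravariant and $K$-linear. We write $(-,N)$ for $\operatorname{Hom}_\Lambda(-,N)$. The simple functors $S_X$ have resolutions
$$0\to(-,\tau X)\to(-,\theta X)\to(-,X)\to S_X\to0 .$$
Hence functors of finite length are finitely presented, and
$$[Y,\partial\epsilon]=\epsilon_Y\qquad(Y\in\operatorname{ind}\Lambda).\tag{1}$$
Dually, if $Y\to E$ is minimal left almost split with cokernel $C$, then
$$L_Y=[Y,L]-[E,L]+[C,L].\tag{2}$$
In particular, $L$ is determined by the numbers $[Y,L]$, and $[\partial X,L]=L_{\tau X}$ for nonprojective $X$.

Let $\mathfrak r$ be the radical of the category of $\Lambda$-modules. The associated graded category $\mathcal B$ has the same objects, and its morphisms of degree $i\ge0$ are
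$$\mathcal B_i(X,Y)=\mathfrak r^i(X,Y)/\mathfrak r^{i+1}(X,Y).$$
We use two known facts.

**(R)** *Radical layers* (Igusa and Todorov [15]; see also [16]). For arbitrary $\Lambda$, every $X\in\operatorname{ind}\Lambda$ and every $i\ge1$, the following sequence is exact, where $\mathcal B_{-1}=0$:
$$0\to\mathcal B_{i-2}(-,\tau X)\to\mathcal B_{i-1}(-,\theta X)\to\mathcal B_i(-,X)\to0 .$$

**(S)** *The standard form* (Bongartz and Gabriel [4, §5]; see also [15]). If $\Lambda$ has finite type, then $\mathfrak r$ is nilpotent, and $X\mapsto\bar X=\mathcal B(\Lambda,X)$ is an equivalence from $\mathcal B$ to the category of modules over $\bar\Lambda=\mathcal B(\Lambda,\Lambda)^{\rm op}$.

Varieties are reduced, and cohomology is $\ell$-adic with $\ell\ne\operatorname{char}K$. The decomposition theorem [2] says that, for a projective morphism $\pi$ with smooth irreducible domain $Z$, the self-dual complex $R\pi_*\overline{\mathbb Q}_\ell[\dim Z]$ is a direct sum of shifted simple perverse sheaves.

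Finally, $\chi(Z)$ denotes the virtual Poincaré polynomial, defined by means of weights [10]. It is additive on locally closed partitions and multiplicative in Zariski locally trivial fibrations. For smooth projective $Z$ it equals $\sum_i b_i(Z)q^{i/2}$.

## 2. Grassmannians of submodules and of subfunctors. Vanishing of odd cohomology

Let $R$ be a finite dimensional algebra and $V$ an $R$-module. Suppose both carry finite filtrations
$$R=R^0\supseteq R^1\supseteq\dots\supseteq0,\qquad V=V^0\supseteq V^1\supseteq\dots\supseteq0,$$
with $R^jR^i\subseteq R^{i+j}$ and $R^jV^i\subseteq V^{i+j}$. Write $\bar R$ and $\bar V$ for the associated graded objects, and assume that $\bar R_0$ is a product of copies of $K$. For graded modules, a subscript $r$ on Hom or Ext refers to maps that raise degrees by $r$. We denote the projective variety of all submodules of $V$ by $\mathcal G^R(V)$.

**Definition.** A variety $Z$ is *even* if, for every $\ell\neq\operatorname{char}K$, the cohomology $H^*_c(Z,\mathbb Z_\ell)$ is torsion-free and vanishes in odd degrees. If $K=\overline{\mathbb F}_p$, we also require that the Frobenius of a suitable field of definition $\mathbb F_{p^a}$ has only the eigenvalue $p^{ai}$ on $H^{2i}_c$.

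Evenness passes from a base to a Zariski locally trivial bundle of affine spaces over it. By the long exact sequence, it also passes from a closed subset and its complement to their union. For $K=\mathbb C$, it means that the singular cohomology $H^*_c(Z,\mathbb Z)$ is torsion-free and concentrated in even degrees.

**Example.** Let $\Lambda=K[x]/(x^n)$, and filter $N=\operatorname{Hom}(\Lambda,N)$ by the spaces $\mathfrak r^i(\Lambda,N)$. The composition factors of a uniserial summand of length $a$ receive the degrees $n-a,\ n-a+2,\dots,\ n+a-2$. All summands are thus centred in degree $n-1$. This is the Jacobson–Morozov filtration used in [9].

The following criterion isolates what makes such a filtration useful.

**Proposition A.** *Suppose that, for all graded submodules $H,H'$ of $\bar V$,*
$$\operatorname{Ext}^p_{\bar R}(H,\bar V/H')_r=0\qquad(p\ge1,\ r\ge0).\tag{3}$$
*Then $\mathcal G^R(V)$ has a finite filtration by closed subsets whose successive differences are Zariski locally trivial bundles of affine spaces over connected, smooth, projective, even varieties. In particular, each open and closed subset of $\mathcal G^R(V)$ is even, and its Poincaré polynomial equals its virtual one.*

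*Proof.* We first treat the projective scheme $Z$ of graded submodules of $\bar V$. At a point $H$, its tangent space is $\operatorname{Hom}_{\bar R}(H,\bar V/H)_0$, and the obstructions to infinitesimal lifting lie in $\operatorname{Ext}^1_{\bar R}(H,\bar V/H)_0=0$. So $Z$ is smooth. Let $Z_0$ be a connected component.

The groups $\operatorname{Ext}^p_{\bar R}(H,\bar V/H')_r$ are the cohomology of the normalized bar complex
$$C^p_r=\operatorname{Hom}_{\bar R_0}\bigl(\bar R_+^{\otimes p}\otimes H,\ \bar V/H'\bigr)_r ,\tag{4}$$
with tensor products over $\bar R_0$. For degree reasons this complex is finite. As $(H,H')$ varies, it becomes a complex of vector bundles on $Z_0\times Z_0$. Each term is a direct sum of external tensor products of bundles on the two factors.

For $r\ge0$, the complex is fibrewise exact in all degrees $p\ge1$. Hence the spaces $\operatorname{Hom}_{\bar R}(H,\bar V/H')_r$ form a subbundle $\mathcal E_r$ of $C^0_r$, whose class in $K$-theory is $\sum_p(-1)^p[C^p_r]$.

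The bundle $\mathcal E_0$ has rank $\dim Z_0$. The composite $H\to\bar V\to\bar V/H'$ defines a section whose zero scheme is the diagonal. The class of the diagonal is therefore the top Chern class of $\mathcal E_0$. By the preceding paragraph it has the form $\sum_i\alpha_i\times\beta_i$, where the $\alpha_i$ and $\beta_i$ are integral polynomials in Chern classes of bundles on $Z_0$. Consequently
$$\xi=\sum_i\Bigl(\int_{Z_0}\xi\alpha_i\Bigr)\beta_i\qquad\text{for all }\xi\in H^*(Z_0,\mathbb Z_\ell).$$
The right side vanishes if $\xi$ is torsion or has odd degree. The formula also shows that algebraic classes span the cohomology, which gives the assertion about Frobenius. Thus $Z_0$ is even.

Now partition $\mathcal G^R(V)$ according to the numbers $\dim(G\cap V^i)$. These are upper semicontinuous, so the parts can be ordered to have closed initial unions. On each part, $G\mapsto\bar G=\operatorname{gr}G$ is a morphism to $Z$. It remains to show that the preimage of $Z_0$ is a locally trivial bundle of affine spaces.

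Choose a linear splitting of the filtration, identifying $V$ with $\bar V$. Every point of $Z_0$ has an affine neighbourhood $Z'$ with two properties:

- all $H\in Z'$ complement a fixed graded subspace $W$;
- the restrictions of the $\mathcal E_r$ to the diagonal copy of $Z'$ are trivial.

For $H\in Z'$, identify $W$ with $F=\bar V/H$. The subspaces $G$ with $\bar G=H$ are exactly the graphs of the maps $\phi=\phi_1+\phi_2+\cdots$, where $\phi_r:H\to W$ is $K$-linear of degree $r$. Consider the conditions
$$R^j(G\cap V^i)\subseteq G+V^{i+j+r}\quad\text{for all }i,j.\tag{$*_r$}$$
Condition $(*_1)$ holds because $H$ is a submodule. For large $r$, condition $(*_r)$ says that $G$ is a submodule.

Assume $(*_r)$ with $r\ge1$. For $b\in R^j$ and $g\in G\cap V^i$, write $bg=g_1+v$ with $g_1\in G$ and $v\in V^{i+j+r}$. The class of $v$ in $F_{i+j+r}$ is independent of this decomposition. By $(*_r)$, it depends only on $\bar b\in\bar R_j$ and $\bar g\in H_i$; call it $o(\bar b,\bar g)$. Then $(*_{r+1})$ holds if and only if $o=0$.

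Since $r\ge1$, we have $\bar g_1=\bar b\bar g$. The equality $abg=ag_1+av$ therefore yields
$$o(\bar a\bar b,\bar g)=o(\bar a,\bar b\bar g)+\bar a\,o(\bar b,\bar g).$$
So $o$ is a cocycle representing an element of $\operatorname{Ext}^1_{\bar R}(H,F)_r$, and it is a coboundary by (3).

Suppose we add to $\phi$ a map with components in degrees $\ge r$, the one of degree $r$ being $\psi$. Then $g$ changes by an element of $V^{i+r}$ with leading term $\psi(\bar g)$, and $g_1$ changes by an element of $V^{i+j+r}$ with leading term $\psi(\bar b\bar g)$. Thus $(*_r)$ is preserved, and $o$ is replaced by $o+d\psi$, where
$$d\psi(\bar b,\bar g)=\bar b\,\psi(\bar g)-\psi(\bar b\bar g).$$

In particular, $(*_r)$ involves only $(H,\phi_1,\dots,\phi_{r-1})$. Let $Y_r$ be the affine variety of such tuples satisfying it. Then $Y_1=Z'$, and $Y_{r+1}$ is given over $Y_r$ by the linear equation $d\phi_r=-o$, with $o$ computed for $\phi_r=0$. Here $o$ is regular on $Y_r$, since we may take $v$ to be the projection of $bg$ to $W$ along $G$.

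This equation is solvable at every point, and $d$ has constant rank with kernel $\mathcal E_r$. Hence $Y_{r+1}$ is a torsor under a trivial vector bundle over the affine variety $Y_r$, and so is the product of $Y_r$ with an affine space. For large $r$, the variety $Y_r$ is the preimage of $Z'$. $\square$

**Theorem B.** *If $\Lambda$ has finite representation type, then $\mathcal G^\Lambda(N)$ satisfies the conclusions of Proposition A for every module $N$. In particular, every Grassmannian of submodules with fixed dimension vector is even.*

*Proof.* Filter $\Lambda=\operatorname{End}(\Lambda)^{\rm op}$ by the $\mathfrak r^i(\Lambda,\Lambda)$, and $N$ by the $\mathfrak r^i(\Lambda,N)$. The associated graded objects are the $\bar\Lambda$ and $\bar N$ of (S). We verify (3), working with graded $\bar\Lambda$-modules and maps of degree zero.

By (S), the identity of any graded module factors, as an ungraded map, through some $\bar L$. Taking homogeneous components, we see that it factors in degree zero through a finite direct sum of shifts of $\bar L$. The indecomposable graded modules are therefore the $\bar X(h)$, where $X\in\operatorname{ind}\Lambda$ and $\bar X(h)_i=\bar X_{i+h}$. Call $h$ the *height*. Since
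$$\operatorname{Hom}(\bar X(h),\bar Y(h'))_0=\mathcal B_{h'-h}(X,Y),$$
every nonzero nonisomorphism between indecomposables strictly increases the height.

Suppose that all indecomposable summands of $U$ have height $\le0$, and that all those of $Q$ have height $\ge0$. We claim that $\operatorname{Ext}^p(U,Q)_0=0$ for $p\ge1$.

For $p=1$ we may take $U$ and $Q$ indecomposable. In a nonsplit sequence $0\to Q\to E\to U\to0$, any indecomposable summand $E'$ of $E$ gives nonzero nonisomorphisms $Q\to E'\to U$. This contradicts the assumption on heights.

For $p>1$, take a projective cover $P\to U$. Each indecomposable summand of $P$ maps nontrivially to $U$, and each indecomposable summand of the kernel maps nontrivially to $P$. So the summands of the kernel again have height $\le0$, and the claim follows by induction on $p$.

The summands of $\bar N$ have height $0$. Hence those of a graded submodule $H$ have height $\le0$, and those of $(\bar N/H')(r)$ have height $\ge r$. Thus the claim gives (3). $\square$

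For a second application, let $\Lambda$ be arbitrary.

**Definition.** For a module $N$ and an element $\delta\ge0$ of the free abelian group on $\operatorname{ind}\Lambda$, let $\mathcal G_\delta(N)$ be the set of subfunctors $G\subseteq(-,N)$ such that $G(X)$ has codimension $\delta_X$ for every $X\in\operatorname{ind}\Lambda$. It is a closed subvariety of a finite product of ordinary Grassmannians.

**Theorem C.** *For every algebra $\Lambda$, the varieties $\mathcal G_\delta(N)$ are even, and their Poincaré polynomials equal their virtual ones.*

*Proof.* Choose $n>\sum_X\delta_X$. For $G\in\mathcal G_\delta(N)$, the quotient $(-,N)/G$ has length less than $n$, so $G$ contains $\mathfrak r^n(-,N)$.

Let $T$ be the direct sum of the finitely many indecomposables from which a path of length less than $n$ in the Auslander–Reiten quiver leads to a summand of $N$. The functor $(-,N)/\mathfrak r^n(-,N)$ vanishes on all other indecomposables. Hence $\mathcal G_\delta(N)$ is an open and closed subset of $\mathcal G^R(V)$, where
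$$R=\bigl(\operatorname{End}(T)/\mathfrak r^n(T,T)\bigr)^{\rm op},\qquad V=\operatorname{Hom}(T,N)/\mathfrak r^n(T,N).$$
Filter both by the powers of $\mathfrak r$.

Put $P=\mathcal B(-,N)$. Graded submodules of $\bar V$ correspond to graded subfunctors of $P$ containing $P_{\ge n}$. Let $H,H'$ be two such subfunctors, with quotients $F$ and $F'$.

Consider the normalized bar complex computing $\operatorname{Ext}^*_{\mathcal B}(H,F')_r$ for $r\ge0$. Its cochains vanish on tensors of degree $\ge n$, because $F'$ vanishes in those degrees. The tensors of smaller degree involve only summands of $T$. So this complex coincides with (4), and it suffices to verify (3) over $\mathcal B$.

By (R), the simple functor at $X$, placed in degree zero, has the graded projective resolution
$$0\to\mathcal B(-,\tau X)(-2)\to\mathcal B(-,\theta X)(-1)\to\mathcal B(-,X)\to S_X\to0 .$$
Therefore $\operatorname{Ext}^2_{\mathcal B}(S_X(-i),P)_r$ is the cokernel of
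$$\mathcal B_{r+i+1}(\theta X,N)\longrightarrow\mathcal B_{r+i+2}(\tau X,N).$$
This map is onto for $r+i\ge0$, since either $\tau X=0$ or $\tau X\to\theta X$ is left almost split.

The functor $F$ has finite length, with composition factors $S_X(-i)$, $i\ge0$. Thus $F$ has projective dimension at most $2$, and $\operatorname{Ext}^2(F,P)_r=0$ for $r\ge0$. Since $\operatorname{Ext}^2(F,-)$ is right exact, also $\operatorname{Ext}^2(F,F')_r=0$. Finally $P$ is projective, so
$$\operatorname{Ext}^p(H,F')_r\cong\operatorname{Ext}^{p+1}(F,F')_r=0\qquad(p\ge1,\ r\ge0).\qquad\square$$

## 3. The Grassmannians as fibres of resolutions. Local intersection cohomology of orbit closures

The algebra $\Lambda$ remains arbitrary. Write $L_x$ for the module given by $x\in\operatorname{Mod}^d_\Lambda$, and $\mathcal O_M$ for the $\operatorname{GL}_d$-orbit corresponding to $M$. Let $IC_M$ be the intersection cohomology complex of $\overline{\mathcal O}_M$, extended by zero. We normalize it to be $\overline{\mathbb Q}_\ell$ in degree $0$ on $\mathcal O_M$.

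**Definition.** For modules $M,N$ of the same dimension, put $\delta_X=[X,N]-[X,M]$ for $X\in\operatorname{ind}\Lambda$. We write $M\preceq N$, and say that the pair has *finite defect* $\delta$, if these numbers are nonnegative and almost all zero.

If $M$ degenerates to $N$, the $\delta_X$ are nonnegative (see [3]). So every degeneration over an algebra of finite type has finite defect. Over any algebra, an almost split sequence provides the example $\theta X\preceq X\oplus\tau X$.

Fix $M\preceq N$ of dimension $d$ and defect $\delta$. Then $\delta$ vanishes at the projectives, and $M=N-\partial\delta$ by (1) and (2). Every $L$ with $M\preceq L\preceq N$ has the form $N-\partial\epsilon$ with $0\le\epsilon\le\delta$, so there are only finitely many such $L$. Let $\Omega$ be the union of their orbits, and put
$$\widetilde\Omega=\{(x,G)\mid x\in\Omega,\ G\subseteq(-,L_x)\text{ a subfunctor},\ \dim G(X)=[X,M]\text{ for all }X\}.$$
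Let $\pi:\widetilde\Omega\to\Omega$ be the projection. Its fibre over a point representing $L$ is $\mathcal G_\gamma(L)$, where $\gamma$ is the defect of $M\preceq L$. For algebras of finite type, the idea of resolving orbit closures in this way is due to Zwara [23].

**Proposition D.** *The set $\Omega$ is locally closed, and $\Omega\cap\overline{\mathcal O}_M$ is open in $\overline{\mathcal O}_M$. The set $\widetilde\Omega$ is naturally a smooth irreducible variety. The map $\pi$ is projective and $\operatorname{GL}_d$-equivariant, and it is an isomorphism over $\mathcal O_M$.*

*Proof.* Let $\mathcal T_0$ consist of the indecomposable summands of $N$ and of all $X\oplus\theta X\oplus\tau X$ with $\delta_X>0$. Enlarge it to a finite set $\mathcal T$ by adding the summands of the modules $E$ and $C$ in (2), for all $Y\in\mathcal T_0$. We claim that $\Omega$ is defined by the finitely many inequalities
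$$[X,M]\le[X,L_x]\le[X,N]\qquad(X\in\mathcal T).\tag{5}$$

Suppose that $L=L_x$ satisfies (5). Put $\epsilon_X=[X,N]-[X,L]$ for $X\in\mathcal T$, and $\epsilon_X=0$ otherwise. Then $0\le\epsilon\le\delta$. So $L'=N-\partial\epsilon$ is an integral combination of elements of $\mathcal T_0$, of total dimension $d$. By (1) we have $[X,L']=[X,L]$ on $\mathcal T$, and (2) then gives $L'_Y=L_Y$ on $\mathcal T_0$. Thus $L'$ is a direct summand of $L$ of the same dimension, and $L=L'$. This proves the claim. The first two assertions follow by semicontinuity.

Next consider the product of $\Omega$ with the Grassmannians of $[X,M]$-dimensional subspaces of $\operatorname{Hom}_K(X,K^d)$, one for each $X$ with $\delta_X>0$. On this product, every indecomposable $X$ gives a subbundle $G(X)$ of the trivial bundle $\operatorname{Hom}_K(X,K^d)$. If $\delta_X>0$ we take the tautological one. Otherwise we take $\operatorname{Hom}_\Lambda(X,L_x)$, which has constant dimension.

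The conditions that the $G(X)$ form a subfunctor of $(-,L_x)$ are closed, and they define $\widetilde\Omega$. So $\pi$ is projective and equivariant. Over $\mathcal O_M$, the morphism $x\mapsto(x,(-,L_x))$ is inverse to $\pi$.

Now fix $(x_0,G_0)\in\widetilde\Omega$. The functor $G_0$ has finite colength and is therefore finitely generated. So it is the image of $(-,g_0)$ for some homomorphism $g_0:B\to L_{x_0}$. Since $\dim G_0(\Lambda)=d$, the map $g_0$ is onto. Its kernel $A$ satisfies $[X,B]-[X,A]=[X,M]$ for all $X$, whence $B\cong A\oplus M$.

Let $\mathcal W$ be the set of pairs $(f,g)$ such that

- $f:A\to B$ is a monomorphism of $\Lambda$-modules;
- $g:B\to K^d$ is a linear surjection with $gf=0$;
- the module structure $x$ that $g$ induces on $K^d$ lies in $\Omega$.

The first two conditions define a principal $\operatorname{GL}_d$-bundle over an open subset of $\operatorname{Hom}_\Lambda(A,B)$. On this bundle, the image of $(X,g)$ has dimension $[X,B]-[X,A]=[X,M]$. So the lower bounds in (5) hold automatically, and the third condition is open. Thus $\mathcal W$ is smooth and irreducible, and we have a morphism
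$$\rho:\mathcal W\to\widetilde\Omega,\qquad(f,g)\mapsto(x,\operatorname{Im}(-,g)),$$
whose image contains $(x_0,G_0)$.

To see that $\rho$ is smooth, we rebuild $\mathcal W$ from $\widetilde\Omega$. In the vector bundle $G(B)$, take the open set of those surjections $g$ for which $\operatorname{Hom}_\Lambda(A,B)\to G(A)$, $f\mapsto gf$, is onto. Over this set the kernels of the latter maps form a vector bundle. In that bundle, take the open set of injective $f$.

For a resulting point $(x,G,g,f)$, the sequence $0\to A\to B\to L_x\to0$ is exact by a dimension count. Hence the subfunctor $\operatorname{Im}(-,g)$ of $G$ has the same dimensions as $G$, and equals it. Forgetting $(x,G)$ therefore identifies the resulting variety with $\mathcal W$. So $\rho$ is a composite of open immersions and vector bundle projections.

It follows that $\rho(\mathcal W)$ is a smooth irreducible open neighbourhood of $(x_0,G_0)$. It meets $\pi^{-1}(\mathcal O_M)$, because we may take $f$ to be split. As $\pi^{-1}(\mathcal O_M)$ is open and irreducible, $\widetilde\Omega$ is smooth and irreducible. $\square$

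**Theorem E.** *Let $\Lambda$ be any algebra and $M\preceq N$. Then the stalk $\mathcal H^i(IC_M)_N$ vanishes for odd $i$. If $K=\overline{\mathbb F}_p$, the Frobenius of a suitable field of definition $\mathbb F_{p^a}$ has only the eigenvalue $p^{ai}$ on $\mathcal H^{2i}(IC_M)_N$.*

*In particular, if $\Lambda$ has finite representation type, these statements hold at every point of every orbit closure.*

*Proof.* Apply the decomposition theorem to $\pi$. The simple constituents are $\operatorname{GL}_d$-equivariant. The variety $\Omega$ has finitely many orbits, and the stabilizers $\operatorname{Aut}(L)$ are connected. Hence
$$R\pi_*\overline{\mathbb Q}_\ell\cong\bigoplus_{M\preceq L\preceq N}\ \bigoplus_j IC_L[-j]^{\,\oplus v_{L,j}}.\tag{6}$$
Since $\pi$ is an isomorphism over $\mathcal O_M$, the complex $IC_M$ occurs exactly once, with $j=0$. By proper base change, $\mathcal H^i(IC_M)_N$ is a direct summand of $H^i(\mathcal G_\delta(N),\overline{\mathbb Q}_\ell)$.

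Over a finite field of definition, the perverse filtration and the decomposition of its layers by supports are stable under Frobenius. So the stalk is also a subquotient as a Frobenius module. Both assertions now follow from Theorem C. $\square$

*Remark.* The theorem transfers to the Grassmannians of [5] by the correspondence of [6, Section 2], which we recall. Let $P$ be projective. The linear surjections $P\to K^d$ whose kernel is a submodule form a principal $\operatorname{GL}_d$-bundle over the variety of submodules of codimension $d$. They also form an open subset of the vector bundle $\operatorname{Hom}_\Lambda(P,L_x)$ over $\operatorname{Mod}^d_\Lambda$. The orbits $\operatorname{Aut}(P)C$ and $\mathcal O_{P/C}$ have the same preimage. Their closures therefore have the same local intersection cohomology at corresponding points.

We use this correspondence to show that finite defect is needed, even for modules with simple top.

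**Proposition F.** *For every connected smooth projective variety $Y$, there are an algebra and a degeneration of a module $M$ to a module $N$, both with simple top, such that*
$$\dim\mathcal H^i(IC_M)_N=b_{i-2}(Y)\qquad\text{for all }i\ge1 .$$

*Proof.* Embed $Y$ in the hyperplane $x_0=0$ of $\mathbb P^n$, where $n\ge2\dim Y+2$, and let $I$ be its homogeneous ideal. For large $k$, the linear system $I_k$ embeds the blow-up $Y'$ of $\mathbb P^n$ along $Y$.

For $j<k$, let $W_j$ be the space of forms of degree $j$ in $x_1,\dots,x_n$. Put $W_k=I_k\cap K[x_1,\dots,x_n]$ and $W=W_0\oplus\dots\oplus W_k$. For $1\le j\le k$, choose a linear map $W_j\to W_1\otimes W_{j-1}$ whose composite with multiplication is the inclusion. Evaluating the first factor at $v\in K^{n+1}$ gives an endomorphism $D(v)$ of $W$ of degree $-1$. The component $W_j\to W_0=K$ of $D(v)^j$ is evaluation at $v$.

The matrix $A(v)=x_0(v)\,\mathrm{id}-D(v)$ is linear in $v$, and it is invertible exactly when $x_0(v)\ne0$. The entries of $A^{-1}=\sum_jx_0^{-j-1}D^j$ span
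$$\bigoplus_j x_0^{-j-1}W_j=x_0^{-k-1}I_k .$$
Hence the closure of the set of matrices $A(v)^{-1}$ is the affine cone over $Y'$.

Let $R=K\oplus K^{n+1}$ be the local algebra with radical square zero. Make $W\oplus W$ a right $R$-module by $(w,w')v=(0,A(v)w)$, and put
$$\Lambda=\begin{pmatrix}R&0\\W\oplus W&K\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
Every subspace of $W\oplus W$ is a submodule of $\Lambda e$. The $\operatorname{Aut}(\Lambda e)$-orbit of $C=W\oplus0$ consists of the graphs of the $A(v)$. In the affine chart of complements to $C$, with origin $C'=0\oplus W$, this orbit is the set of matrices $A(v)^{-1}$.

Take $M=\Lambda e/C$ and $N=\Lambda e/C'$. By the Remark, the stalk in question is that of the cone over $Y'$ at its vertex. By the Gysin sequence and hard Lefschetz, it has dimension $b_i(Y')-b_{i-2}(Y')$ in degrees $i\le n$, and it vanishes in higher degrees.

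With $c=n-\dim Y$, the blow-up formula gives
$$b_i(Y')-b_{i-2}(Y')=b_{i-2}(Y)-b_{i-2c}(Y)\qquad(1\le i\le n).$$
Since $2c>n\ge2\dim Y+2$, the assertion follows. $\square$

## 4. Betti numbers from the Auslander–Reiten quiver. Uniqueness

We first compute the Poincaré polynomials of the fibres of $\pi$. Fix a module $N$, and let $\epsilon\ge0$ vanish at the projectives. The socle of $F=(-,N)/G$ has value $\operatorname{Ker}(F(X)\to F(\theta X))$ at $X$. So those $G\in\mathcal G_\epsilon(N)$ for which this socle is $\bigoplus_X S_X^{s_X}$ form a locally closed subset. Let $n_{\epsilon,s}$ be its virtual Poincaré polynomial.

Clearly $n_{0,0}=1$, while $n_{\epsilon,0}=0$ for $\epsilon\ne0$. Also $n_{\epsilon,s}=0$ unless $0\le s\le\epsilon$. We write $\binom su_q$ for the product of the Gaussian binomial coefficients $\binom{s_X}{u_X}_q$.

**Proposition G.** *For $0\le u\le\epsilon$ with $u\neq0$,*
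$$\sum_s\binom su_q\,n_{\epsilon,s}=\sum_s\binom{N-\partial(\epsilon-u)+\tau s}{u}_q\,n_{\epsilon-u,s},\tag{7}$$
*where terms whose upper entry has a negative coefficient are omitted. Together with the initial values above, these equations determine all $n_{\epsilon,s}$.*

*Proof.* Let $G\in\mathcal G_\epsilon(N)$, and let $s$ describe the socle of $F=(-,N)/G$. Choose a minimal projective resolution
$$0\to(-,A)\to(-,B)\to G\to0 .$$
The top of $G$ is $\bigoplus_X S_X^{B_X}$. We claim that $B=N-\partial\epsilon+\tau s$. By (1) and (2) we have $B-A=N-\partial\epsilon$, so it suffices to show $A=\tau s$.

The map $A\to B$ is a radical monomorphism, so $A$ has no injective summand. Let $X$ be a nonprojective indecomposable. For every module $L$, the almost split sequence ending in $X$ gives
$$\operatorname{Ext}^i(S_X,(-,L))=0\quad(i=0,1),\qquad\operatorname{Ext}^2(S_X,(-,L))=\mathcal B_0(\tau X,L).$$
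The long exact sequences now yield
$$\operatorname{Hom}(S_X,F)\cong\operatorname{Ext}^1(S_X,G)\cong\operatorname{Ker}\bigl(\mathcal B_0(\tau X,A)\to\mathcal B_0(\tau X,B)\bigr).$$
The last map is zero, since $A\to B$ is radical. Hence $s_X=A_{\tau X}$, which proves the claim.

Consider the variety of pairs $G\subseteq G'$ such that $G\in\mathcal G_\epsilon(N)$, $G'\in\mathcal G_{\epsilon-u}(N)$, and $G'/G$ is semisimple. Given $G$, such a pair amounts to a choice of $u_X$-dimensional subspaces in the values of the socle of $(-,N)/G$. Given $G'$, it amounts to a choice of $u_X$-dimensional quotients of the values of the top of $G'$.

By the claim, applied to $G'$, both projections are products of Grassmann bundles over the strata defined by the socles. Computing $\chi$ in these two ways gives (7).

The left side of (7) is $n_{\epsilon,u}$ plus terms with $s>u$. So induction on $\epsilon$, together with descending induction on $u$, determines every $n_{\epsilon,u}$. $\square$

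For $M\preceq N$ with defect $\delta$, put
$$p_{M,N}=\sum_i\dim\mathcal H^{2i}(IC_M)_N\,q^i,\qquad g_{M,N}=\sum_sn_{\delta,s},\qquad c_{M,N}=\sum_{X}\delta_X\,(N_X+M_{\tau X}).$$

**Theorem H.** *The polynomials $p_{M,N}$, together with auxiliary polynomials $v_{M,N}$, form the unique solution in $\mathbb Z[q]$ of the following conditions: $p_{N,N}=v_{N,N}=1$ and, for $M\prec N$,*
$$g_{M,N}=\sum_{M\preceq L\preceq N}v_{M,L}\,p_{L,N},\qquad\deg p_{M,N}<\tfrac12c_{M,N},\qquad v_{M,N}(q)=q^{c_{M,N}}\,v_{M,N}(q^{-1}).$$
*In particular, $p_{M,N}$ depends only on $\delta$, on the part of the Auslander–Reiten quiver formed by the meshes ending in the support of $\delta$, and on the multiplicities in $N$ of the vertices of these meshes.*

*Proof.* By Theorem C, $g_{M,N}$ is the Poincaré polynomial of the fibre of $\pi$ over $N$. By (1) and (2),
$$\dim\mathcal O_M-\dim\mathcal O_N=[N,N]-[M,M]=[N,\partial\delta]+[\partial\delta,M]=c_{M,N}.$$
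The degree bound is therefore the support condition for $IC_M$.

Taking the stalk of (6) at $L$ and using Theorem C, we see that $v_{L,j}=0$ unless $j$ is even and nonnegative. Put $v_{M,L}=\sum_iv_{L,2i}q^i$. This polynomial does not depend on $N$, because the map $\pi$ for $M\preceq L$ is the restriction, over an open subset, of the one for $M\preceq N$. Self-duality gives $v_{L,j}=v_{L,\,2c_{M,L}-j}$, which is the required symmetry. The stalk of (6) at $N$ gives the remaining equation.

For uniqueness, use induction on the size of the interval from $M$ to $N$. The first equation determines the sum $p_{M,N}+v_{M,N}$. Its coefficients in degrees $\ge\frac12c_{M,N}$ are those of $v_{M,N}$, and symmetry determines the others.

Finally, the modules in the interval are the nonnegative elements $N-\partial\epsilon$ with $0\le\epsilon\le\delta$. So both this recursion and (7) use only the listed data. $\square$

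**Example.** Let $\Lambda$ be the path algebra of the quiver with two vertices and $m\ge2$ parallel arrows; it is wild for $m\ge3$. Its preprojective modules $X_0,X_1,\dots$ satisfy $\partial X_i=X_i-mX_{i-1}+X_{i-2}$ for $i\ge2$. Take $N=X_0\oplus X_4$ and $\delta=X_2+X_3+X_4$. Then
$$M=X_1^{m-1}\oplus X_2^{m-2}\oplus X_3^{m-1},\qquad c_{M,N}=2m-2,$$
and no module lies strictly between $M$ and $N$.

Write $[a]=1+q+\dots+q^{a-1}$. Applying (7) with $u=X_4,X_3,X_2$ in turn gives $g_{M,N}=[m][m-1]$. Theorem H then yields $v_{M,N}=q[m-1]^2$ and $p_{M,N}=[m-1]$.

**Corollary I.** *Let $\Lambda$ and $\Lambda'$ be algebras of finite representation type, possibly over algebraically closed fields of different characteristics, whose Auslander–Reiten quivers are isomorphic as translation quivers. Then corresponding Grassmannians of submodules have the same Betti numbers, and corresponding orbit closures have the same local intersection Betti numbers.*

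*Proof.* By (R) and the nilpotence of $\mathfrak r$, the Auslander–Reiten quiver determines all numbers $[L,N]$. Hence it determines dimension vectors and the order $\preceq$. The second assertion now follows from Theorems E and H.

For the first, we use the familiar device of sorting homomorphisms by their images. Let $m(W,N)$ be the virtual Poincaré polynomial of the variety of submodules of $N$ isomorphic to $W$. Let $e(L,W)$ be that of the variety of factor modules of $L$ isomorphic to $W$.

Over each of these varieties, the tautological family of modules is Zariski locally trivial. Indeed, the homomorphisms from $W$ to its members form a vector bundle, and a local section through an isomorphism consists of isomorphisms nearby. Consequently
$$q^{[L,N]}=\sum_We(L,W)\,\chi(\operatorname{Aut}W)\,m(W,N),$$
where
$$\chi(\operatorname{Aut}W)=q^{[W,W]}\prod_X\prod_{i=1}^{W_X}(1-q^{-i}).$$

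If $\dim L<\dim N$, this identity expresses $m(L,N)$ in terms of pairs of smaller total dimension. If $\dim L>\dim N$, it does the same for $e(L,N)$. In all remaining cases, $m(L,N)$ and $e(L,N)$ are $1$ or $0$, according to whether $L\cong N$.

So the Auslander–Reiten quiver determines every $m(W,N)$. Summing over the $W$ of a fixed dimension vector gives the virtual Poincaré polynomial of the corresponding Grassmannian. By Theorem B, this is its actual Poincaré polynomial. $\square$
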